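\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newenvironment{Proof}{{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Zero-cycles and finite dimensionality\\ for motives of modular forms}
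\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the birational motive of any fibre product of elliptic
surfaces over a complex curve is finite dimensional in the sense of Kimura.
This covers the Kuga--Sato varieties of all weights and levels, whose motives
are in general not of Abelian type. When the points of order two are rational,
we obtain the dimension predicted by Hodge theory, and thereby
Voisin's conjecture on products of zero-cycles.
\end{abstract}

\bigskip

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14C15 (11F11, 14C25, 14C30, 14J27).}

\tableofcontents

\section{Introduction}

This article establishes \emph{finite dimensionality} of the
\emph{birational motives} of Kuga--Sato varieties, and more generally, of all
fibre products of elliptic surfaces (Theorems~\ref{Main} and \ref{General}). \\

In terms of cycles, the result reads as follows. Let $E_1,\ldots,E_r$ be
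elliptic curves with non-constant $j$-invariants over the function field of a
complex curve. Let $X$ be a smooth projective model of their product; it is of
dimension $r+1$. We show that if $N$ is large enough, then
\[
\tag{$\ast$}
\sum_{\sigma \in \FS_N} \sgn(\sigma)^r \,
a_{\sigma(1)} \times \cdots \times a_{\sigma(N)} = 0
\quad \text{in} \quad \CH_0(X^N)
\]
for all classes $a_1,\ldots,a_N \in \CH_0(X)$ on which each of the $r$
inversions acts by $-1$. If the points of order two of the $E_j$ are rational,
then $(\ast)$ holds precisely for $N > p_g(X)$. There is no restriction on $r$,
on $p_g(X)$, or on the genus of the base. \\

Our starting point is Wildeshaus's theorem on conservativity of realizations
for \emph{motives of Abelian type} \cite{W}. Its proof rests on finite
dimensionality of Chow motives of Abelian varieties. It is meant to be applied
to the boundary of a Shimura variety, in order to construct motives for
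automorphic forms. These motives themselves are usually not of Abelian type,
and one would like to know that they, too, are finite dimensional. The first
case is that of Scholl's motives of modular forms \cite{Sc}. We prove for them
the part of finite dimensionality which concerns zero-cycles: a suitable
exterior or symmetric power is divisible by the Lefschetz motive
(Corollary~\ref{Modular}). \\

Relations of the shape $(\ast)$, for $N > p_g$, are predicted by the
generalized Bloch conjecture. They were conjectured explicitly by Voisin
\cite{V1}, \cite[Sect.~4.3.5]{V2}. Known cases include certain families of
surfaces with $p_g = 1$ \cite{V1,L}, certain Calabi--Yau varieties \cite{BLP},
and Abelian varieties \cite{Vi}. For surfaces with $p_g = 0$, the statement is
Bloch's conjecture. It was proved in \cite{BKL} for surfaces not of general
type, and the recent preprint \cite{OA} treats the remaining ones. We know of
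no earlier result of this kind for Kuga--Sato varieties of arbitrary weight
and level. \\

The left hand side of $(\ast)$ lives on a finite quotient of $X^N$, and one
would like to kill it by means of rational curves on that quotient. In general,
there are not enough of them. We therefore \emph{change the action of the
symmetric group}. Section~\ref{S2} shows that this is harmless, provided that
the two actions agree on the cohomology of fibres of Abelian type. The argument
uses the nilpotence theorem which also underlies \cite{W}. In Section~\ref{S3},
we prove a determinant identity, which provides the new action. In
Section~\ref{S4}, we show that the new quotient is covered by rational curves
as soon as $N > p_g(X)$, and deduce the main results. \\

The idea of replacing a fibration by a twisted form which is easier to handle
goes back to \cite{BKL}. Our twist is suggested by Hecke modifications of
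parabolic bundles of rank two on the projective line, and by the role of the
Radon transform in Drinfeld's construction of automorphic forms \cite{D}. For
$N=2$, birational maps of this kind occur in the theory of Yang--Baxter maps
\cite{ABS}. None of these theories is needed in the proofs. \\

Let us be clear about what is not achieved. We do not prove that the Chow motive
of $X$ is finite dimensional, nor that realizations are conservative on the
category it generates. Both would require control of cycles of positive
dimension. The conservativity statement we do obtain is birational, and
concerns Schur functors (Corollary~\ref{Schur}). \\

{\bf Conventions}: Varieties are defined over $\BC$, unless another field is
indicated. Chow groups and motives have rational coefficients. Motives are
covariant, and $\BL$ is the Lefschetz motive. For an elliptic curve $E$, we write
$h_1(E)$ for the direct factor of its Chow motive on which the inversion acts by
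$-1$. A property holds for \emph{very general} points if it holds outside a
countable union of proper closed subsets.

\section{Birational motives and nilpotence}
\label{S2}

The category of \emph{birational motives} \cite[Sect.~2]{KS} is the
pseudo-Abelian hull of a $\BQ$-linear tensor category with objects $h^\circ(V)$,
for $V$ smooth and projective. For connected $V$,
\[
\Hom \bigl( h^\circ(V),h^\circ(W) \bigr) = \CH_0 \bigl( W_{\BC(V)} \bigr) \; .
\]
Put $\CH_0(P) := \Hom(\one,P)$. We shall use the following standard facts.
\begin{enumerate}
\item[(1)] Restriction of correspondences to generic points defines a full
tensor functor $M \mapsto M^\circ$ from effective Chow motives to birational
motives. The action of correspondences on holomorphic forms factors through it.
\item[(2)] Rational maps induce morphisms, compatibly with composition whenever
the latter is defined. In particular, $h^\circ(V)$ only depends on the function
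field, and makes sense for any irreducible variety $V$. If a finite group $G$
acts birationally on $V$, then $h^\circ(V/G) = h^\circ(V)^G$.
\item[(3)] The functor $\CH_0$ is faithful. This is the principle of Bloch and
Srinivas \cite{BS}, \cite[Thm.~3.1]{V2}: a family of zero-cycles which vanishes
at all complex points of $V$ vanishes at its generic point.
\item[(4)] The group $\CH_0(V)$ is generated by very general points. Indeed,
any divisor on a smooth projective curve can be moved away from a given
countable set.
\end{enumerate}

\begin{Def}[{cmp.\ \cite[Def.~3.7]{Ki}}]
A birational motive $P$ is \emph{even} if $\Lambda^N P = 0$ for some $N$, and
\emph{odd} if $\Sym^N P = 0$ for some $N$. In either case, it is so \emph{of
dimension} $n$ if $n+1$ is the smallest such $N$. It is \emph{finite
dimensional} if it is the direct sum of an even and an odd object.
\end{Def}

Being even (resp.\ odd) is stable under finite direct sums and direct factors.
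Tensor products obey the usual rule of parity; the proof of
\cite[Prop.~5.10]{Ki} only uses representations of symmetric groups.

We need two results of Kimura on Chow motives. First, the motive $h_1$ of a
smooth projective curve is odd \cite[Thm.~4.2]{Ki}. Second, a homologically
trivial endomorphism of a finite dimensional Chow motive is nilpotent
\cite[Prop.~7.5]{Ki}. The latter will be used as follows.

\begin{Prop} \label{Nil}
Let $e$ and $e'$ be idempotent endomorphisms of a birational motive $P$. Let
$(M_s)_s$ be a family of effective Chow motives, equipped with endomorphisms
$\nu_s$, and with morphisms $i_s : M_s^\circ \to P$. Suppose that
\begin{enumerate}
\item[(a)] each $M_s$ is finite dimensional, and each $\nu_s$ is homologically
trivial,
\item[(b)] $(e-e') \circ i_s = i_s \circ \nu_s^\circ$ for all $s$,
\item[(c)] the images of the $\CH_0(M_s^\circ)$ generate $\CH_0(P)$.
\end{enumerate}
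If $e' = 0$, then $e = 0$.
\end{Prop}

\begin{Proof}
By (a), there is for each $s$ an integer $m \ge 1$ such that $\nu_s^m = 0$.
If $e' = 0$, then (b) gives $e \circ i_s = e^m \circ i_s = 0$. By (c), the
endomorphism $e$ acts as zero on $\CH_0(P)$. We conclude by fact~(3).
\end{Proof}

\begin{Lem} \label{Scalar}
Let $A_1,\ldots,A_N$ be pairwise non-isogenous complex elliptic curves without
complex multiplication, and $M := h_1(A_1) \otimes \cdots \otimes h_1(A_N)$.
Let $\tau$ be an endomorphism of $M^\circ$ which multiplies the holomorphic
$N$-forms by $c \in \BQ$. Then $\tau$ comes from an endomorphism of $M$ which is
homologically equivalent to $c$.
\end{Lem}

\begin{Proof}
By fact~(1), we may lift $\tau$ to an endomorphism $\gamma$ of $M$. The Hodge
group of $A_1 \times \cdots \times A_N$ is $\mathrm{SL}_2^N$ \cite{I}. The Hodge
structure $H^1(A_1) \otimes \cdots \otimes H^1(A_N)$ is therefore simple. The
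endomorphism induced on it by $\gamma - c$ is not injective, hence zero.
\end{Proof}

\section{New coordinates on products of Legendre curves}
\label{S3}

Fix three distinct complex numbers $\alpha_1,\alpha_2,\alpha_3$, and put
\[
f(\lambda,u) := (u-\alpha_1)(u-\alpha_2)(u-\alpha_3)(u-\lambda) \; .
\]
Thus, $v^2 = f(\lambda,u)$ is a form of the Legendre family.

\begin{Def}
(a)~Let $p_1,\ldots,p_n$ be points of the affine plane with coordinates
$(\lambda,x)$. Define $D(p_1,\ldots,p_n)$ as the determinant of the matrix whose
$i$-th row consists of the values at $p_i$ of the first $n$ terms of the sequence
\[
1 \, , \; x \, , \; \lambda \, , \; \lambda x \, , \; \lambda^2 \, , \;
\lambda^2 x \, , \; \ldots
\]
The empty determinant is $1$. \\[0.1cm]
(b)~Let $N \ge 1$, and let $p_i = (\lambda_i,x_i)$, $1 \le i \le N$, have
indeterminate coordinates. Define
\[
F(\lambda_1,\ldots,\lambda_N;x_1,\ldots,x_N) :=
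\prod_I D \bigl( p_1,\ldots,p_N,(\alpha_m,\alpha_m)_{m \in I} \bigr) \; ,
\]
where $I$ runs through the four subsets of $\{1,2,3\}$ such that $N + |I|$ is
even.
\end{Def}

Each of the four factors is alternating in the $p_i$. Therefore, $F$ is
symmetric in the $p_i$. We write $\Delta$ for the Vandermonde determinant of a
tuple, and abbreviate $\lambda = (\lambda_1,\ldots,\lambda_N)$,
$x = (x_1,\ldots,x_N)$.

\begin{Prop} \label{Identity}
There are elements $u_1,\ldots,u_N$ generating the field $\BC(\lambda,x)$ over
$\BC(\lambda)$, and a constant $\kappa \in \BC^*$, such that
\[
F(\lambda;x) = \bigl( \kappa \, \Delta(\lambda) \, J \bigr)^2 \,
\prod_{i=1}^N f(\lambda_i,u_i) \; .
\]
Here, $J := \det (\partial x_i / \partial u_k)$ is the Jacobian over
$\BC(\lambda)$.
\end{Prop}

\begin{Proof}
We use the recursion from Thiele's interpolation by continued fractions. Given
points $p = (\mu,z)$ and $q = (\mu',z')$, put
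\[
q^p := \Bigl( \mu' , \frac{\mu'-\mu}{z'-z} \Bigr) \; .
\]
If $q_1,\ldots,q_n$ have second coordinates $z'_1,\ldots,z'_n$, then
\[
\tag{3.a}
D(p,q_1,\ldots,q_n) = \prod_{i=1}^n (z'_i - z) \cdot D(q_1^p,\ldots,q_n^p) \; .
\]
Indeed, translations of the plane act on our sequence of monomials by
unitriangular matrices, so that we may assume $p = (0,0)$. The first row is then
$(1,0,\ldots,0)$. Dividing the remaining monomials
$x,\lambda,\lambda x,\lambda^2,\ldots$ by $x$, we recover the original sequence,
with $\lambda/x$ in place of $x$.

Apply this operation successively at the first, second, \ldots, $N$-th point.
After $k$ steps, the point $p_i$ (for $i > k$) has become
$(\lambda_i,x_i^{(k)})$, and the point $(\alpha_m,\alpha_m)$ has become
$(\alpha_m,b_m^{(k)})$. Thus, with $z_k := x_k^{(k-1)}$, we have
$x_i^{(0)} = x_i$, $b_m^{(0)} = \alpha_m$, and
\[
x_i^{(k)} = \frac{\lambda_i - \lambda_k}{x_i^{(k-1)} - z_k} \; , \quad\quad
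b_m^{(k)} = \frac{\alpha_m - \lambda_k}{b_m^{(k-1)} - z_k} \; .
\]
Put $L_k := \BC(\lambda,x_1,\ldots,x_k)$. By induction, the $b_m^{(k)}$ belong to
$L_k$, and $x_i^{(k)}$ is the image of $x_i$ under a M\"obius transformation
with coefficients in $L_k$. In particular, $L_k = L_{k-1}(z_k)$, and the
denominators above are non-zero. Setting
\[
R := \prod_{k < i} \bigl( x_i^{(k-1)} - z_k \bigr) \; ,
\]
and differentiating $z_i$ over $L_{i-1}$, we find
\[
\tag{3.b}
\prod_{i=1}^N \frac{\partial z_i}{\partial x_i} =
\pm \frac{\Delta(\lambda)}{R^2} \; .
\]

Let $G_k$ be the product of the $D((\alpha_m,b_m^{(k)})_{m \in I})$, over the
four subsets $I$ such that $k + |I|$ is even. Thus,
$G_k = \Delta(b^{(k)})$ if $k$ is even, and
$G_k = \det(1,b_m^{(k)},\alpha_m)_m$ if $k$ is odd. Each index $m$ lies in
exactly two of the four subsets. Hence (3.a) yields
\[
\tag{3.c}
F = R^4 \cdot \prod_{k=1}^N \prod_{m=1}^3 \bigl( b_m^{(k-1)} - z_k \bigr)^2
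\cdot G_N \; .
\]

We claim that for $1 \le k \le N$, there is a generator $u_k$ of $L_k$ over
$L_{k-1}$ such that
\[
\tag{3.d}
\prod_{m=1}^3 \bigl( b_m^{(k-1)} - z_k \bigr)^2 \cdot \frac{G_k}{G_{k-1}}
= \pm \Bigl( \frac{\partial z_k}{\partial u_k} \Bigr)^2 f(\lambda_k,u_k) \; .
\]
Since $G_0 = \Delta(\alpha) \ne 0$, we may assume by induction that
$G_{k-1} \ne 0$. Write $\mu, z, u, b_m$ for $\lambda_k, z_k, u_k, b_m^{(k-1)}$,
and $Q$ for the left hand side of (3.d).

First, let $k$ be odd. By (3.a),
\[
Q = \prod_m (b_m - z) \cdot
\frac{D \bigl( (\mu,z),(\alpha_1,b_1),(\alpha_2,b_2),(\alpha_3,b_3) \bigr)}
{\Delta(b)} \; .
\]
The $b_m$ are distinct. Take the M\"obius transformation over $L_{k-1}$ which
maps each $\alpha_m$ to $b_m$, and define $u$ as the pre-image of $z$. Represent
the transformation by a matrix of determinant $\delta$, and call $c$ and $c_m$
the values of its denominator at $u$ and $\alpha_m$. Then
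\[
b_m - z = \frac{\delta (\alpha_m - u)}{c \, c_m} \; , \quad
\Delta(b) = \frac{\delta^3 \Delta(\alpha)}{(c_1c_2c_3)^2} \; , \quad
\frac{\partial z}{\partial u} = \frac{\delta}{c^2} \; ,
\]
while the determinant of size four equals
\[
\frac{\delta^2}{c \, c_1c_2c_3} \,
D \bigl( (\mu,u),(\alpha_m,\alpha_m)_{m=1,2,3} \bigr)
= \pm \frac{\delta^2 (u-\mu) \Delta(\alpha)}{c \, c_1c_2c_3} \; .
\]
Therefore, $Q = \pm \delta^2 c^{-4} f(\mu,u)$, as claimed.

Next, let $k$ be even. Let $\pi(s) = \beta s^2 + \ldots$ be the polynomial of
degree at most two over $L_{k-1}$ such that $\pi(\alpha_m) = b_m$. Then
$G_{k-1} = -\beta \Delta(\alpha)$; in particular, $\beta \ne 0$. For $m < n$, the
expression
\[
(b_m - z)(b_n - z) \bigl( b_n^{(k)} - b_m^{(k)} \bigr)
= (\alpha_n - \mu)(b_m - z) - (\alpha_m - \mu)(b_n - z)
\]
is of degree one in $z$, with leading coefficient $\alpha_m - \alpha_n$. It
vanishes when $(\mu,z)$ is on the line through $(\alpha_m,b_m)$ and
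$(\alpha_n,b_n)$, \emph{i.e.}, when $z$ equals
\[
z_{mn} := \pi(\mu) - \beta (\mu - \alpha_m)(\mu - \alpha_n) \; .
\]
Hence $Q = \pm \beta^{-1} \prod_{m<n} (z - z_{mn})$. Put
$\rho := \prod_m (\mu - \alpha_m)$, and define $u$ by
\[
z = \pi(\mu) - \frac{\beta \rho}{\mu - u} \; .
\]
For $\{l,m,n\} = \{1,2,3\}$, we get
\[
z - z_{mn} = \frac{\beta \rho \, (\alpha_l - u)}{(\mu - \alpha_l)(\mu - u)} \; .
\]
Therefore, $Q = \pm \beta^2 \rho^2 (\mu-u)^{-4} f(\mu,u)$. As
$\partial z / \partial u = -\beta\rho(\mu-u)^{-2}$, this proves (3.d).

The change of variables from $x$ to $u$ is triangular. By (3.b),
\[
\Delta(\lambda) \, J = \pm R^2 \prod_k \frac{\partial z_k}{\partial u_k} \; .
\]
Combining this with (3.c) and (3.d), we obtain the desired identity, with
$\kappa^2 = \pm \Delta(\alpha)$.
\end{Proof}

The advantage of the coordinates $x_i$ is that up to squares, $F$ becomes very
simple when the points $p_i$ move on the graph of a suitable function.

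\begin{Prop} \label{Graph}
For $(\lambda^0,x^0)$ in a dense open subset of $\BC^{2N}$, there is a rational
function $\varphi$ in one variable, such that $\varphi(\lambda_i^0) = x_i^0$ for
all $i$, and
\[
F \bigl( \lambda ; \varphi(\lambda_1),\ldots,\varphi(\lambda_N) \bigr)
= S(\lambda)^2 \, \ell(\lambda) \; .
\]
Here, $S$ is a symmetric rational function, which is defined and non-zero at
$\lambda^0$, and $\ell$ is a symmetric polynomial of degree at most one in each
$\lambda_i$.
\end{Prop}

\begin{Proof}
We may assume that the $\lambda_i^0$ are distinct, and different from $\alpha_1$.
Put $n := \lfloor N/2 \rfloor$. Consider the rational functions $\varphi$ of
degree $n$, subject to the condition $\varphi(\alpha_1) = \alpha_1$ if $N$ is
even. They form a variety of dimension $N$. Two different functions of degree
$n$ agree in at most $2n$ points. Hence evaluation at the $\lambda_i^0$ is
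injective on that variety, and thus dominant. So for general
$(\lambda^0,x^0)$, we find such a $\varphi$ with
$\varphi(\lambda_i^0) = x_i^0$.

Write $\varphi = A/B$, with coprime polynomials of degree at most $n$. Note that
$B(\lambda_i^0) \ne 0$. In the factor of $F$ indexed by $I$, substitute
$\varphi(\lambda_i)$ for $x_i$, and multiply the $i$-th row by $B(\lambda_i)$,
for $1 \le i \le N$. The result is an alternating polynomial in $\lambda$, of
degree at most $n + (N+|I|)/2 - 1$ in each variable. It is divisible by
$\Delta(\lambda)$, which is of degree $N-1$ in each variable. The four numbers
$|I|$ add up to six. Therefore,
\[
F \bigl( \lambda;\varphi(\lambda_1),\ldots,\varphi(\lambda_N) \bigr)
\prod_i B(\lambda_i)^4 = \Delta(\lambda)^4 \, \ell'(\lambda) \; ,
\]
for a symmetric polynomial $\ell'$ whose degree in each variable is at most
\[
4n + 2N - 1 - 4(N-1) = 4n - 2N + 3 \; .
\]
If $N$ is odd, then this number is one. Put $\ell := \ell'$ and
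$S := \Delta^2 / \prod_i B(\lambda_i)^2$.

If $N$ is even, then it is three. But the two determinants for which $1 \in I$
vanish at $\lambda_i = \alpha_1$, since two of their rows become proportional.
Hence $\ell' = \ell \cdot \prod_i (\lambda_i - \alpha_1)^2$, and we put
$S := \Delta^2 \prod_i (\lambda_i - \alpha_1) / \prod_i B(\lambda_i)^2$.
\end{Proof}

We shall combine this with a variant of Roitman's construction of lines with
high order of contact \cite{R}.

\begin{Lem} \label{Line}
Let $1 \le \theta \le n$, let $G$ be a form of degree $2\theta$ on $\BP^n$, and
$o$ a point where $G$ does not vanish. Then there is a line through $o$ on which
$G$ is the product of a square and of a form of degree two.
\end{Lem}

\begin{Proof}
We may assume $o = (1:0:\ldots:0)$ and $G(o) = 1$. For $v \in \BC^n$ and
$q(s) = 1 + q_1 s + q_2 s^2$, expand
\[
\sqrt{G(1,sv)/q(s)} = 1 + \sum_{k \ge 1} R_k(v,q_1,q_2) \, s^k \; .
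\]
The $R_k$ are polynomials on $\BC^{n+2}$ vanishing at the origin. As
$\theta + 1 < n+2$, the equations $R_\theta = \ldots = R_{2\theta} = 0$ have a
non-zero solution. For this solution, put
$U := 1 + \sum_{0< k < \theta} R_k s^k$. The polynomials $G(1,sv)$ and $qU^2$ are
congruent modulo $s^{2\theta+1}$, and of degree at most $2\theta$. So they are
equal. If $v$ were zero, then we would have $q=1$, which is excluded. The
line through $o$ with direction $v$ has the required property.
\end{Proof}

\section{Fibre products of elliptic surfaces}
\label{S4}

Fix a smooth projective connected curve $C$ of genus $g$, with function field
$K$, and elliptic curves $E_1,\ldots,E_r$ over $K$, with $r \ge 1$. They need not
be distinct. Their product extends to an Abelian scheme over a dense open subset
of $C$. Choose a smooth projective compactification $X \to C$ of that scheme, to
which the inversions of the $r$ factors extend.

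\begin{Def}
Denote by $P = P(E_1,\ldots,E_r)$ the direct factor of $h^\circ(X)$ on which each
of the $r$ inversions acts by $-1$.
\end{Def}

All holomorphic $(r+1)$-forms on $X$ belong to $P$. Multiplication by an integer
$m$ on one of the $E_j$ acts on $P$ as the scalar $m$; by facts~(3) and (4), this
can be checked on smooth fibres, where it is clear. Therefore, $P$ and $p_g(X)$
only depend on the $K$-isogeny classes of the $E_j$.

\begin{Lem} \label{Cusp}
Let $c \in C$ be a pole of the $j$-invariant of $E_1$. Then any point $\xi$ of $X$
lying over $c$ has trivial component in $\CH_0(P)$.
\end{Lem}

\begin{Proof}
Choose a smooth projective connected curve $C'$, a point $c' \in C'$, and a
morphism $C' \to X$ which dominates $C$, and maps $c'$ to $\xi$. It defines
points $s_j \in E_j(\BC(C'))$. Let $\mathcal{E} \to C'$ be the minimal regular
model of $E_1$ over $\BC(C')$. The rational map
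\[
\mathcal{E} \dashrightarrow X \; , \; s \longmapsto (s,s_2,\ldots,s_r)
\]
commutes with the inversion of $E_1$. By fact~(2), it maps the class of $s_1(c')$
to the class of $\xi$. The fibre of $\mathcal{E}$ over $c'$ is singular, hence a
connected union of rational curves. Thus, $s_1(c')$ is rationally equivalent to
its inverse, and the class of $\xi$ is invariant under the first inversion.
\end{Proof}

Until Theorem~\ref{Main}, we assume that \emph{the $E_j$ have non-constant
$j$-invariants, and that their points of order two are $K$-rational}. They then
admit equations
\[
E_j : \quad v_j^2 = d_j \, f(\lambda_j,u_j) \; ,
\]
with $d_j \in K^*$ and non-constant $\lambda_j \in K$, the inversion being
$v_j \mapsto -v_j$. Put $d := d_1 \cdots d_r$, and let $\Pi$ be the sum of the
polar divisors of the $\lambda_j$. There are unique divisors $B$ and $\Theta$ on
$C$, with $B$ effective and reduced, such that
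\[
\dv(d) - \Pi = B - 2\Theta \; .
\]
The degree $\theta$ of $\Theta$ satisfies $2\theta = \deg \Pi + \deg B$. Hence
$\theta \ge 1$.

\begin{Lem} \label{Genus}
We have $p_g(X) = \theta + g - 1$.
\end{Lem}

\begin{Proof}
A holomorphic $(r+1)$-form on $X$ has the shape
\[
\eta \wedge \frac{du_1}{v_1} \wedge \ldots \wedge \frac{du_r}{v_r} \; ,
\]
for a rational one-form $\eta$ on $C$. Such a form is holomorphic if and only if
it is square integrable. Let $I(\mu)$ be the integral of $|f(\mu,u)|^{-1}$ over
the complex $u$-plane. The condition is that
$|\eta|^2 \, |d|^{-1} \prod_j I(\lambda_j)$ be integrable on $C$.

The function $I$ is continuous and positive away from the $\alpha_m$, where it
grows logarithmically, and $|\mu| \, I(\mu)$ has a finite positive limit at
infinity. Let $t$ be a local coordinate at $c \in C$. Up to a factor which lies
between a positive constant and a power of $|\log|t||$, our integrand is $|t|$
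to the power
\[
2\ord_c \eta - \ord_c d + \Pi_c = 2 (\ord_c \eta + \Theta_c) - B_c \; .
\]
Since $B_c \in \{0,1\}$, it is integrable near $c$ if and only if
$\ord_c \eta + \Theta_c \ge 0$. Thus, $p_g(X) = h^0(C,\Omega^1_C(\Theta))$, and we
conclude by Riemann--Roch.
\end{Proof}

Now fix $N \ge 1$. We construct a second action of $\FS_N$ on $P^{\otimes N}$.
Write $t = (t_1,\ldots,t_N)$ for points of $C^N$, put
$\lambda_{ij} := \lambda_j(t_i)$, and let $(u_{ij},v_{ij})$ be the coordinates of
$E_j$ on the $i$-th factor of $X^N$. For each $j$, let $T_j \to C^N$ be the
variety with coordinates $u_{1j},\ldots,u_{Nj}$ and $w_j := \prod_i v_{ij}$,
\emph{i.e.}, with equation
\[
w_j^2 = \prod_{i=1}^N d_j(t_i) \, f(\lambda_{ij},u_{ij}) \; .
\]
Let $T$ be the fibre product of the $T_j$ over $C^N$. These varieties are only
considered up to birational equivalence. By fact~(2), the motive $P^{\otimes N}$
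is the direct factor of $h^\circ(T)$ on which each involution $w_j \mapsto -w_j$
acts by $-1$. The \emph{natural action} of $\FS_N$ permutes the index $i$ in
$t_i$ and $u_{ij}$, and fixes the $w_j$. It induces the symmetry of the tensor
power $P^{\otimes N}$.

For fixed $j$, the functions $\lambda_{1j},\ldots,\lambda_{Nj}$ are algebraically
independent. Proposition~\ref{Identity} thus provides new coordinates
$x_{1j},\ldots,x_{Nj}$ and $y_j := \kappa \Delta_j J_j w_j$ on $T_j$, where
$\Delta_j$ and $J_j$ are the corresponding Vandermonde and Jacobian determinants.
In these coordinates, the equation becomes
\[
y_j^2 = \prod_{i=1}^N d_j(t_i) \cdot
F(\lambda_{1j},\ldots,\lambda_{Nj};x_{1j},\ldots,x_{Nj}) \; .
\]
It is again symmetric. Define the \emph{twisted action} of $\FS_N$ on the $T_j$,
and on $T$, by permuting the index $i$ in $t_i$ and $x_{ij}$, and fixing the
$y_j$. It commutes with the $r$ involutions, and hence acts on $P^{\otimes N}$.
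We write $\sigma$ for the natural, and $\sigma'$ for the twisted action of
$\sigma \in \FS_N$, and put
\[
e := \frac{1}{N!} \sum_\sigma \sgn(\sigma)^r \, \sigma \; , \quad\quad
e' := \frac{1}{N!} \sum_\sigma \sigma' \; .
\]
Both are idempotent endomorphisms of $P^{\otimes N}$.

\begin{Prop} \label{Compare}
If $e' = 0$, then $e = 0$.
\end{Prop}

\begin{Proof}
Consider the relative differential form
\[
\omega_j := \frac{du_{1j} \wedge \ldots \wedge du_{Nj}}{w_j}
= \kappa \, \frac{\Delta_j \, dx_{1j} \wedge \ldots \wedge dx_{Nj}}{y_j}
\]
on $T_j$ over $C^N$. The first expression shows that $\sigma$ multiplies
$\omega_j$ by $\sgn(\sigma)$. The second shows that $\sigma'$ fixes $\omega_j$.

Let $t \in C^N$ be very general. For each $j$, the fibres $E_{j,t_i}$,
$1 \le i \le N$, are then pairwise non-isogenous elliptic curves without complex
multiplication. Put
\[
M_{j,t} := \bigotimes_{i=1}^N h_1(E_{j,t_i}) \; , \quad\quad
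M_t := \bigotimes_{j=1}^r M_{j,t} \; .
\]
The anti-invariant part of the birational motive of the fibre $T_{j,t}$ is
$M_{j,t}^\circ$, and its holomorphic $N$-forms are spanned by $\omega_j$.

The two actions agree on $C^N$. Hence $\sigma^{-1}\sigma'$ restricts to a
birational automorphism of $T_{j,t}$. It commutes with the involution, and
multiplies $\omega_j$ by $\sgn(\sigma)$. According to Lemma~\ref{Scalar}, its
action on $M_{j,t}^\circ$ comes from an endomorphism of $M_{j,t}$ which is
homologically equivalent to $\sgn(\sigma)$. Take the tensor product over $j$. We
find that
\[
\sigma' : M_t^\circ \longto M_{\sigma t}^\circ
\]
comes from a morphism of Chow motives which is homologically equivalent to
$\sgn(\sigma)^r \sigma$.

For a very general $\FS_N$-orbit $s$ in $C^N$, let $M_s$ be the direct sum of the
$M_t$, $t \in s$. It is a finite dimensional Chow motive. The inclusion of the
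fibres defines a morphism $i_s : M_s^\circ \to P^{\otimes N}$, which is
equivariant for both actions. By the above, the action of $e - e'$ on
$M_s^\circ$ comes from a homologically trivial endomorphism $\nu_s$ of $M_s$. By
fact~(4), the images of the $\CH_0(M_s^\circ)$ generate $\CH_0(P^{\otimes N})$.
So Proposition~\ref{Nil} applies.
\end{Proof}

\begin{Prop} \label{Vanish}
If $N \ge \theta + g$, then $e' = 0$.
\end{Prop}

\begin{Proof}
Divide $T$ by the twisted action of $\FS_N$, and by the sign changes of an even
number of the $y_j$. Let $Y$ be a smooth projective model of the quotient, with
a morphism to the symmetric power $C^{(N)}$. Its function field is generated by
the symmetric functions in the $(t_i,x_{i1},\ldots,x_{ir})$, and by
$y := y_1 \cdots y_r$. The image of $e'$ is the part $h^\circ(Y)^-$ on which
$y \mapsto -y$ acts by $-1$. We have to show that $\CH_0(Y)^- = 0$.

For $c \in C$, let $H_c \subset C^{(N)}$ be the locus of divisors containing $c$.
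Extend this notation linearly to divisors on $C$. Fix a pole $c_0$ of the
$j$-invariant of $E_1$.

First, we show that points of $Y$ lying over $H_{c_0}$ have trivial component in
$\CH_0(Y)^-$. Resolve the dominant rational map $X^N \dashrightarrow Y$ by a
smooth projective variety $W$. The morphism $W \to Y$ is surjective. Hence the
class of our point is the image of the class of a point of $X^N$, one of whose
coordinates lies over $c_0$. The map $\CH_0(X^N) \to \CH_0(Y)^-$ factors through
the projection to $\CH_0(P^{\otimes N})$, because each of the $rN$ inversions
changes the sign of $y$. We conclude by Lemma~\ref{Cusp}.

By fact~(4), it remains to connect a general point of $Y$ to a point over
$H_{c_0}$ by a rational curve. Represent the general point by
$(t_i^0,x_{ij}^0,y^0)$, with $y^0 \ne 0$. The divisor $D^0 := \sum_i t_i^0$ is
reduced, and avoids the supports of $\dv(d)$, $\Pi$ and $\Theta$. For each $j$,
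apply Proposition~\ref{Graph} to the points $(\lambda_j(t_i^0),x_{ij}^0)$. This
yields $\varphi_j$, $S_j$ and $\ell_j$. The symmetric expression
\[
G := \prod_{i=1}^N d(t_i) \cdot
\prod_{j=1}^r \ell_j(\lambda_{1j},\ldots,\lambda_{Nj})
\]
is a rational function on $C^{(N)}$, which is defined and non-zero at $D^0$. The
formulae
\[
x_{ij} = \varphi_j(\lambda_{ij}) \; , \quad\quad
y = \zeta \, \prod_{j=1}^r S_j(\lambda_{1j},\ldots,\lambda_{Nj})
\]
define a rational map over $C^{(N)}$ from the double cover $\zeta^2 = G$ to $Y$.
It is defined at the two points above $D^0$, and maps one of them to our given
point.

Since $\ell_j$ is of degree at most one in each variable,
\[
\dv(G) \ge H_{\dv(d) - \Pi} \ge -2H_\Theta \; .
\]
Restrict $G$ to the linear system $|D^0| \cong \BP^n$. By Riemann--Roch,
$n \ge N - g \ge \theta$. For $c \notin D^0$, the divisor $H_c$ cuts out a
hyperplane in $|D^0|$. Therefore, up to the square of a product of integer powers
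of linear forms, the restriction of $G$ is a form of degree $2\theta$ which does
not vanish at $D^0$.

By Lemma~\ref{Line}, there is a line in $|D^0|$ through $D^0$, on which $G$ has
odd order in at most two points. The components of the double cover of this line
are therefore rational curves. We obtain a morphism $\BP^1 \to Y$, whose image
contains our given point, and maps onto the line. But any line in $|D^0|$ meets
$H_{c_0}$.
\end{Proof}

We are ready for our main result.

\begin{Thm} \label{Main}
Assume that each $E_j$ has non-constant $j$-invariant, and is $K$-isogenous to an
elliptic curve whose points of order two are $K$-rational. \\[0.1cm]
(a)~If $r$ is odd, then $P$ is even, of dimension $p_g(X)$. \\[0.1cm]
(b)~If $r$ is even, then $P$ is odd, of dimension $p_g(X)$. \\[0.1cm]
(c)~Let $N \ge 1$. The relation
\[
\sum_{\sigma \in \FS_N} \sgn(\sigma)^r \,
a_{\sigma(1)} \times \cdots \times a_{\sigma(N)} = 0
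\]
holds in $\CH_0(X^N)$ for all $a_1,\ldots,a_N \in \CH_0(P)$ if and only if
$N > p_g(X)$.
\end{Thm}

\begin{Proof}
By invariance under isogeny, we may assume that the points of order two are
rational. The image of $e$ is $\Lambda^N P$ if $r$ is odd, and $\Sym^N P$ if $r$
is even. The group $\CH_0(P^{\otimes N})$ is generated by products
$a_1 \times \cdots \times a_N$. Given fact~(3), all claims therefore amount to
saying that $e = 0$ if and only if $N > p_g(X)$.

If $N > p_g(X)$, then $N \ge \theta + g$ by Lemma~\ref{Genus}. Hence $e=0$ by
Propositions~\ref{Vanish} and \ref{Compare}.

The holomorphic forms of top degree on $X^N$ are the $N$-th tensor power of
$H^0(X,\Omega^{r+1})$. A permutation $\sigma$ acts on them by $\sgn(\sigma)^{r+1}$
times the permutation of the factors. Hence $e$ cuts out
$\Lambda^N H^0(X,\Omega^{r+1})$, which is non-zero for $N \le p_g(X)$.
\end{Proof}

If one does not insist on the value of the dimension, then no hypothesis is
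needed.

\begin{Thm} \label{General}
Let $E_1,\ldots,E_r$ be arbitrary elliptic curves over $K$. \\[0.1cm]
(a)~The birational motive $h^\circ(X)$ is finite dimensional. \\[0.1cm]
(b)~Assume that the $j$-invariants are non-constant. Let $K'$ be a finite Galois
extension of $K$ over which the points of order two are rational, and $X'$ the
corresponding variety. Then the relation from Theorem~\ref{Main}~(c) holds on $X$
for all $N > p_g(X')$.
\end{Thm}

\begin{Proof}
For any finite Galois extension $K'$ of $K$, the motive $P$ is the invariant part
of its analogue $P'$ over $K'$ (fact~(2)). Thus, (b) follows from
Theorem~\ref{Main}.

The quotient of $E_j$ by its inversion is the projective line over $K$.
Decomposing $h^\circ(X)$ under the inversions, we therefore get the direct sum of
$h^\circ(C)$ and of the motives $P((E_j)_{j \in I})$, for non-empty subsets $I$ of
$\{1,\ldots,r\}$. As $h^\circ(C)$ is finite dimensional, it suffices to treat $P$.

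Choose $K' = \BC(C')$ such that over $K'$, the points of order two are rational,
and the $E_j$ with constant $j$-invariant come from complex elliptic curves $A_j$.
Let $M$ be the tensor product of the corresponding $h_1(A_j)^\circ$. It is even or
odd.

If some $j$-invariant is non-constant, then $P'$ is the tensor product of $M$ and
of a motive covered by Theorem~\ref{Main}. So $P'$ is even or odd, and the same is
true for its direct factor $P$.

Otherwise, $P' = h^\circ(C') \otimes M$, and the Galois group acts diagonally. An
invariant zero-cycle of degree one on $C'$ yields an equivariant decomposition
$P' = M \oplus (h_1(C')^\circ \otimes M)$. One of these summands is even, and the
other is odd. Now take invariants.
\end{Proof}

Here is the conservativity statement announced in the Introduction. For a
partition $\mu$, write $S_\mu$ for the associated Schur functor.

\begin{Cor} \label{Schur}
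Let $P_1,\ldots,P_n$ be motives as in Theorem~\ref{Main}, possibly attached to
different curves, and let $\mu_1,\ldots,\mu_n$ be partitions. Then
\[
S_{\mu_1} P_1 \otimes \cdots \otimes S_{\mu_n} P_n
\]
is zero if and only if it carries no non-zero holomorphic form.
\end{Cor}

\begin{Proof}
The ``only if'' part is fact~(1). Conversely, if the product carries no form, then
one of its factors $S_\mu P$ carries no form of top degree. For odd $r$, this
means that the diagram of $\mu$ has more than $p_g(X)$ rows. Hence $S_\mu P$ is a
direct factor of the tensor product of $\Lambda^{p_g(X)+1} P$ and of a tensor
power of $P$, and thus zero. For even $r$, use columns and symmetric powers
instead.
\end{Proof}

\begin{Rem}
Let $C = \BP^1$, and let $Z$ be a smooth projective model of
\[
w^2 = d(t) \prod_{j=1}^r f \bigl( \lambda_j(t),u_j \bigr) \; ,
\]
for rational functions $d \ne 0$ and non-constant $\lambda_j$. The quotient of $Z$
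by $w \mapsto -w$ is rational, so that $h^\circ(Z) = \one \oplus P$. Hence
relation~$(\ast)$ holds for \emph{all} zero-cycles of degree zero on $Z$, as soon
as $N > p_g(Z)$. This is Voisin's conjecture in its customary form.
\end{Rem}

To conclude, let us specialize to modular forms. Let $n \ge 3$ and $k \ge 3$. Take
for $C$ the complex modular curve of the group $\Gamma(n)$, for $r$ the number
$k-2$, and for all $E_j$ the universal elliptic curve. Then $X$ may be chosen as
the desingularized Kuga--Sato variety. Denote by $M(n,k)$ the direct factor of its
Chow motive defined by Scholl's projector \cite[Sect.~1]{Sc}. Its realization is
the parabolic cohomology of weight $k$.

\begin{Cor} \label{Modular}
Put $s := \dim S_k(\Gamma(n))$ if $n$ is even, and $s := \dim S_k(\Gamma(2n))$ if
$n$ is odd. Let $N > s$. Let $M$ be the Chow motive $\Lambda^N M(n,k)$ if $k$ is
odd, and $\Sym^N M(n,k)$ if $k$ is even. \\[0.1cm]
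(a)~We have $\CH_0(M) = 0$, and $M \cong M' \otimes \BL$ for an effective Chow
motive $M'$. \\[0.1cm]
(b)~The cohomology of $M$ is supported on a divisor of $X^N$, as predicted by the
generalized Hodge conjecture. \\[0.1cm]
If $n$ is even, then the bound $N > s$ is optimal.
\end{Cor}

\begin{Proof}
By construction of Scholl's projector, each inversion acts on $M(n,k)$ by $-1$.
So $M(n,k)^\circ$ is a direct factor of $P$. The holomorphic $(k-1)$-forms on the
Kuga--Sato variety of level $n$ are the cusp forms in $S_k(\Gamma(n))$, and they
all belong to $M(n,k)$. At even level, the points of order two are rational.
Theorems~\ref{Main} and \ref{General}~(b) therefore show that $M^\circ = 0$.

This means that the projector defining $M$ is represented by a cycle supported on
$D \times X^N$, for a divisor $D$ of $X^N$. This implies (b). It also implies that
the identity of $M$ factors through $h(\widetilde{D}) \otimes \BL$, for a
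desingularization $\widetilde{D}$ of $D$, whence (a).

If $n$ is even and $N \le s$, then $M$ carries non-zero holomorphic forms, and both
(a) and (b) fail.
\end{Proof}

\end{document}
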